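# Cremona transformations with empty p-adic Fatou set

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. Zeros of partial sums attached to a rotation
2. Generalities on Gauss norms
3. A birational map of a torus
   - 3.1. Definition of the map
   - 3.2. Growth of the valuations
   - 3.3. Resetting times
4. Fatou sets of Cremona transformations
   - 4.1. Definition of the transformation
   - 4.2. Density of the indeterminacy points
   - 4.3. The set of exceptional primes

**Résumé**

Pour tout nombre premier $p$, nous construisons une transformation birationnelle explicite de $\mathbb P^{16}$, définie sur $\mathbb Q$, dont l'ensemble de Fatou sur $\mathbb C_p$ est vide. Les points d'indétermination de ses itérées sont denses pour la topologie $p$-adique. Tout ensemble fini de nombres premiers est l'ensemble exact des places où ce phénomène a lieu pour une transformation convenable.

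**Abstract**

For every prime $p$ we construct an explicit birational transformation of $\mathbb P^{16}$, defined over $\mathbb Q$, whose Fatou set over $\mathbb C_p$ is empty. The indeterminacy points of its iterates are dense for the $p$-adic topology. Every finite set of primes is exactly the set of places where this happens for a suitable transformation.

Key words: non-archimedean dynamics, Fatou set, Cremona transformations, Gauss norms, linear recurrences, irrational rotations.

## 0. Introduction

Let $p$ be a prime, and let $F$ be a dominant rational self-map of $\mathbb P^N$ over $\mathbb C_p$, with indeterminacy locus $I(F)$. The *Fatou set* of $F$ consists of the points of $\mathbb P^N(\mathbb C_p)$ having a neighbourhood which meets no $I(F^n)$ and on which the iterates are equicontinuous for the chordal metric.

Over $\mathbb C$ the Fatou set can be empty, as Lattès maps show. Can it be empty over $\mathbb C_p$? It cannot in dimension one. For a map defined over $\mathbb Q$, in any dimension, it can be empty only at finitely many primes. Here we prove that this finiteness is the only restriction.

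**Theorem.** *Let $N\geqslant 16$ and let $\Sigma$ be a finite set of primes. There is a birational transformation $F$ of $\mathbb P^N$, defined over $\mathbb Q$, with the following properties.*

1. *For $p\in\Sigma$, the union of the $I(F^n)$ is dense in $\mathbb P^N(\mathbb C_p)$. In particular the Fatou set is empty.*
2. *For $p\notin\Sigma$, the Fatou set in $\mathbb P^N(\mathbb C_p)$ is not empty.*

The first tool, established in §1, concerns the series $\sum\varepsilon_jT^j$ whose coefficients $\varepsilon_j\in\{0,1\}$ code an irrational rotation. The zeros of its partial sums are dense in the unit circle of $\mathbb C_p$ [thm (1.1)]. We therefore look for a map whose iterates approximate these partial sums inside *every* polydisc.

In §2 we bound the cancellations that occur along the orbit of a Gauss norm, for a map preserving the invariant volume form of a torus [prop (2.1)].

In §3 we build such a map in dimension 9. Its valuations end up following an irrational rotation, whatever the initial polydisc [prop (3.2.3)]. The only other possible behaviour is growth along an irrational direction, and this is excluded because the value group of $\mathbb C_p$ is $\mathbb Q$. We deduce a function which, along the orbit, is very small at certain times and close to 1 for a long while afterwards [thm (3.3.1)].

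In §4 this function serves to erase the initial conditions, after which the partial sums of §1 appear. This gives the density of the indeterminacy points [thm (4.2.1)], and then the theorem above [cor (4.3.2)].

In dimension one, Benedetto proved that every rational function of degree at least 2 has a non-repelling fixed point, hence a non-empty Fatou set [Be], [Si, chap. 5]. In higher dimension the Fatou set of a morphism was studied by Kawaguchi and Silverman [K-S]. It was then studied on the Berkovich space by Rodríguez Vázquez, who raised the question of its non-emptiness [RV, §7]. We answer that question for rational and birational maps. Our examples are not morphisms, and we do not determine the smallest possible $N$. The positive answer at almost all primes comes from Amerik's construction of invariant polydiscs [Am], which rests on a theorem of Hrushovski [Hr], [Va].

Two of our devices come from elsewhere. Monomial maps whose dominant eigenvalues have irrational argument were used to study degree growth by Favre [Fa], Hasselblatt and Propp [H-P], and Bell, Diller, Jonsson and Krieger [B-D-J], [B-D-J-K]. The proof of (1.1.1) is the classical minimality argument for group extensions (cf. [Fu], [Ve]). Statement (1.1.2) resembles Jentzsch's theorem. Chambert-Loir's non-archimedean form of that theorem [CL] concerns equidistribution in the Berkovich space, and does not give density in $\mathbb C_p$.

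**Notations.** We normalize $v(p)=1$ and $|x|=p^{-v(x)}$, so that $v(\mathbb C_p^\times)=\mathbb Q$. The ring of integers of $\mathbb C_p$ is $\mathcal O$. A *polydisc* is a set $x_0+p^m\mathcal O^n$ with $m\in\mathbb Z$; for $n=1$ it is a *disc*. The shift of sequences is denoted by $S$, so that $(Sx)_n=x_{n+1}$.

## 1. Zeros of partial sums attached to a rotation

Let $\theta$ be an irrational real number. For $j,k\geqslant1$ put

$$\varepsilon_j=\begin{cases}1&\text{if }\sin 2\pi j\theta>0,\\0&\text{if }\sin 2\pi j\theta<0,\end{cases}\qquad E_k(T)=\sum_{j=1}^k\varepsilon_jT^j .$$

**Theorem (1.1).**

(1.1.1) *Let $M\in\mathbb Z_p[T]$ be monic with unit constant term, and let $\nu\geqslant1$. Every element of $\Lambda=\mathbb Z_p[T]/(p^\nu,M)$ is the class of some $E_k$.*

(1.1.2) *Let $\Omega,\Omega'$ be non-empty open subsets of $\mathcal O^\times$. There is a $k$ such that $E_k\neq0$ and $E_k$ has a zero in $\Omega$ and a zero in $\Omega'$.*

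*Proof.*

**For (1.1.1).** The ring $\Lambda$ is finite and $T$ is a unit in it, say of order $r$. The elements $T,\dots,T^r$ generate $\Lambda$ as an additive group.

Let $Y$ be obtained from $\mathbb R/\mathbb Z$ by replacing each point $x$ of $\Theta=\mathbb Z\theta+\{0,\frac12\}$ by two points $x^-,x^+$. The arcs $[x^+,y^-]$ form a basis of open sets. The space $Y$ is compact. Translation by $r\theta$ is a minimal homeomorphism of $Y$, because every orbit meets every arc. The characteristic function $\varepsilon$ of $[0^+,\frac12^-]$ is continuous, and hence so is

$$\Phi:Y\to\Lambda,\qquad \Phi(y)=\sum_{j=1}^r\varepsilon(y+j\theta)\,T^j .$$

Consider the homeomorphism $(y,\lambda)\mapsto(y+r\theta,\lambda+\Phi(y))$ of $Y\times\Lambda$. Its $l$-th iterate sends $(0^+,0)$ to a point with second coordinate $E_{lr}$. Forward orbits of a minimal homeomorphism of a compact space are dense, so it suffices to prove minimality.

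Let $Z$ be a minimal non-empty closed invariant subset. It projects onto $Y$. Its translates by $\Lambda$ are again minimal, so they are pairwise equal or disjoint. Hence each fibre of $Z\to Y$ is a coset of the subgroup $H=\{\lambda: Z+\lambda=Z\}$. This defines a map $G:Y\to\Lambda/H$ with

$$G(y+r\theta)-G(y)=\Phi(y)\pmod H .$$

The graph of $G$ is closed, so $G$ is continuous. Its jump $\Delta G(x)=G(x^+)-G(x^-)$ therefore vanishes for all but finitely many $x\in\Theta$. By telescoping, the sum of the jumps of $\Phi$ along any orbit $x+r\theta\mathbb Z$ lies in $H$.

The jumps of $\Phi$ are $T^j$ at $-j\theta$ and $-T^j$ at $\frac12-j\theta$, for $1\leqslant j\leqslant r$. Since $\theta$ is irrational, these $2r$ points lie in distinct orbits. Thus $H$ contains every $T^j$. So $H=\Lambda$ and $Z=Y\times\Lambda$.

**For (1.1.2).** Choose $\xi\in\Omega$ and $\xi'\in\Omega'$ algebraic over $\mathbb Q_p$. Let $M$ be the least common multiple of their minimal polynomials. It is monic and separable, it lies in $\mathbb Z_p[T]$, and its constant term is a unit. By (1.1.1) applied to $M^2$, for every $\nu$ there is a $k$ with

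$$E_k=M+M^2U+p^\nu V,\qquad U,V\in\mathbb Z_p[T].$$

For large $\nu$ we get $|E_k(\xi)|\leqslant p^{-\nu}$ and $|E_k'(\xi)|=|M'(\xi)|\neq0$. Hensel's lemma gives a zero of $E_k$ within distance $p^{-\nu}/|M'(\xi)|$ of $\xi$. The same holds at $\xi'$, and it remains to take $\nu$ large. $\square$

We shall also need a one-sided form of Chebyshev's theorem on inhomogeneous approximation.

**Lemma (1.2).** *Let $\varphi\in\mathbb R$ and $\eta=\pm1$. For infinitely many $n\geqslant1$ there is a real $x_n$ such that*

$$n\theta+\varphi\equiv\eta x_n\pmod 1,\qquad \tfrac14\leqslant nx_n\leqslant\tfrac92 .$$

*Proof.* Let $l/m$ be a convergent of $\theta$, and put $\delta=\theta-l/m$, so that $|\delta|<1/m^2$. For $n=m+j$ with $0\leqslant j<m$ we have

$$n\theta+\varphi=(m\theta+\varphi+jl/m)+j\delta .$$

The terms in parentheses run through a coset of $\frac1m\mathbb Z$ modulo 1. The terms $j\delta$ all have the same sign and have absolute value less than $1/m$. Hence every closed arc of length $2/m$ contains one of the points $n\theta+\varphi$ with $m\leqslant n<2m$. Apply this to the arc $\eta\cdot[\frac1{4m},\frac9{4m}]$ and let $m$ grow. $\square$

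## 2. Generalities on Gauss norms

**2.0.** Let $B=x_0+p^m\mathcal O^n$ be a polydisc, with normalized coordinates $\xi=p^{-m}(x-x_0)$. The Gauss norm of a polynomial in $\xi$ is the largest absolute value of its coefficients. It extends to an absolute value $|\cdot|=p^{-v(\cdot)}$ on the field of rational functions. We use three elementary properties.

(2.0.1) The valuation $v$ takes rational values on non-zero functions.

(2.0.2) One has $|\partial h/\partial\xi_i|\leqslant|h|$ for every rational function $h$.

(2.0.3) Given finitely many rational functions, there is a point $x\in B$ at which each of them, say $h$, is regular and satisfies $|h(x)|=|h|$.

For (2.0.3), scale the non-zero numerators and denominators to have norm 1, and choose the reduction of $\xi$ outside the zeros of their reductions.

Put $\omega=d\log x_1\wedge\dots\wedge d\log x_n$. A Laurent monomial is *primitive* if its exponents have greatest common divisor 1.

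**Proposition (2.1).** *Let $f$ be a birational self-map of $\mathbb G_m^n$ over $\mathbb C_p$ such that $f^*\omega=\pm\omega$. Let $v$ be the Gauss valuation of a polydisc. There is a constant $J$ such that, for every primitive monomial $X$ and every $i\geqslant0$, the function $Y=X\circ f^i$ satisfies*

$$0\leqslant v(1+Y)-\min(0,v(Y))\leqslant J .$$

*Proof.* The middle term is zero unless $|Y|=1$, so assume $|Y|=1$. Define the norm of a differential form as the largest norm of its coefficients in the basis built from the $d\xi_j$. By (2.0.2), $|d\log h|\leqslant1$ for every $h\neq0$.

Complete $X$ to a basis $X,X_2,\dots,X_n$ of the group of monomials. Then

$$d\log Y\wedge d\log(X_2\circ f^i)\wedge\dots\wedge d\log(X_n\circ f^i)=\pm\omega,$$

so $|\omega|\leqslant|d\log Y|$. Using (2.0.2) again,

$$1\geqslant|1+Y|\geqslant|d(1+Y)|=|d\log Y|\geqslant|\omega| .$$

We may therefore take $J$ with $p^{-J}=|\omega|$. $\square$

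## 3. A birational map of a torus

### 3.1. Definition of the map

**(3.1.1)** Let $q$ be a non-zero scalar. On $\mathbb G_m^9$ consider

$$f_q:(z;\,a_0,a_1;\,b_0,b_1,b_2;\,c_0,c_1,c_2)\longmapsto(qz;\,a_1,a_2;\,b_1,b_2,b_3;\,c_1,c_2,c_3),$$

where

$$a_2=\frac{z}{a_0}\cdot\frac{a_1^6}{(1+a_1)^{12}}\cdot\frac{a_1+b_1}{1+a_1b_1},\qquad b_3=\frac{a_0\,b_0}{b_1^{1000}},\qquad c_3=\frac{b_0^3}{b_1^{2000}}\cdot\frac{c_0}{c_1^{1000}} .$$

Up to a permutation of the coordinates, $f_q$ is obtained by replacing successively $c_0$ by $c_3$, $b_0$ by $b_3$, $a_0$ by $a_2$, and $z$ by $qz$. Each step replaces one coordinate $x$ by $x^{\pm1}$ times a non-zero function of the others. Hence, over any field, $f_q$ is birational and $f_q^*\omega=\pm\omega$.

The coordinates of $f_q^n$ are rational functions, which we write

$$(q^nz;\,a_n,a_{n+1};\,b_n,b_{n+1},b_{n+2};\,c_n,c_{n+1},c_{n+2}).$$

**(3.1.2)** Put $P(T)=T^3+1000T-1$. This polynomial is irreducible over $\mathbb Q$ and has a single real root $\rho$, with $0<\rho<10^{-3}$. Its other roots are $\zeta=Re^{2\pi i\theta}$ and $\bar\zeta$, where $\operatorname{Im}\zeta>0$. From $R^2=1/\rho$ and $\operatorname{Re}\zeta=-\rho/2$ we get

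$$R\geqslant\operatorname{Im}\zeta>31 .$$

The number $\theta$ is irrational. Indeed, the Galois group of $P$ is $\mathfrak S_3$, so a relation $\zeta^m=\bar\zeta^m$ with $m\geqslant1$ would give $\zeta^m=\rho^m$. From now on $\varepsilon_j$ and $E_k$ refer to this $\theta$.

### 3.2. Growth of the valuations

In the rest of §3 we assume $q\in\mathbb C_p$ and $0<|q|<1$. We fix an arbitrary polydisc $B\subset\mathbb C_p^9$, with Gauss valuation $v$. All implied constants may depend on $B$ and $q$. Put

$$\alpha_n=v(a_n),\qquad\beta_n=v(b_n),\qquad\gamma_n=v(c_n).$$

These numbers are rational by (2.0.1).

**Lemma (3.2.1).** *For all large $n$ one has $0<4\alpha_n\leqslant\alpha_{n+1}\leqslant8\alpha_n$.*

*Proof.* Apply (2.1) to the monomials $a_1$, $b_1/a_1$ and $a_1b_1$. The formula for $a_2$ gives

$$\alpha_{n+2}+\alpha_n=6|\alpha_{n+1}|+\kappa_n+\delta_n,$$

where

$$\kappa_n=\min(\alpha_{n+1},\beta_{n+1})-\min(0,\alpha_{n+1}+\beta_{n+1}),\qquad\delta_n=n\,v(q)+O(1).$$

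Note that $|\kappa_n|\leqslant|\alpha_{n+1}|$. Choose $n_0$ such that $\delta_n>0$ for $n\geqslant n_0$.

If $\alpha_n>|\alpha_{n+1}|$ held for all $n\geqslant n_0$, the sequence would be bounded. This contradicts $\alpha_{n+2}+\alpha_n\geqslant\delta_n\to\infty$. So $\alpha_n\leqslant|\alpha_{n+1}|$ for some $n\geqslant n_0$. Then

$$\alpha_{n+2}\geqslant4|\alpha_{n+1}|+\delta_n>0,$$

and the same argument applies to $n+1$. This proves the lower bound by induction. For large $n$ it follows that $\alpha_{n+2}\leqslant7\alpha_{n+1}+\delta_n\leqslant8\alpha_{n+1}$. $\square$

**Lemma (3.2.2).** *Let $(x_n)$ be a real sequence with $(P(S)x)_n=O(9^n)$. Then $x_n=\operatorname{Re}(C\zeta^n)+O(9^n)$ for some $C\in\mathbb C$.*

*Proof.* For each root $\mu$ of $P$, put $P_\mu=P/(T-\mu)$ and $y^\mu=P_\mu(S)x$. Then $y^\mu_{n+1}-\mu y^\mu_n=O(9^n)$. Summing, we find $y_n^\mu=C_\mu\mu^n+O(9^n)$ for $\mu=\zeta,\bar\zeta$, and $y_n^\rho=O(9^n)$. Finally $x=\sum_\mu y^\mu/P'(\mu)$ by Lagrange interpolation. $\square$

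**Proposition (3.2.3).** *There exist $A>0$, $\varphi\in\mathbb R$ and a continuous function $h:\mathbb R/\mathbb Z\to\mathbb R$ such that*

$$\beta_n=AR^n\sin2\pi(n\theta+\varphi)+O(9^n),$$

$$\gamma_n=n\beta_n+AR^n\,h(n\theta+\varphi)+O(9^n).$$

*Proof.*

**Step 1.** The formulas for $b_3$ and $c_3$ give

$$(P(S)\beta)_n=\alpha_n,\qquad(P(S)\gamma)_n=3\beta_n-2000\beta_{n+1}.$$

The operator $P(S)$ sends the sequence $(n\beta_n)$ to

$$n\alpha_n+3\beta_{n+3}+1000\beta_{n+1}=(n+3)\alpha_n+3\beta_n-2000\beta_{n+1}.$$

So it sends $(\gamma_n-n\beta_n)$ to $-(n+3)\alpha_n$. Since $\alpha_n=O(8^n)$, lemma (3.2.2) applies to $(\beta_n)$ and to $(\gamma_n-n\beta_n)$. It remains to show that the constant $C$ attached to $(\beta_n)$ is not zero. Suppose on the contrary that $\beta_n=O(9^n)$.

**Step 2.** *We show that $|\beta_n|<\alpha_n$ for all large $n$.*

Let (3.2.1) hold for $n\geqslant n_1$, and put $y_n=|\beta_n|/\alpha_n$ for these $n$. Then $y_n=O((9/4)^n)$. Dividing the relation $1000\beta_{n+1}=\alpha_n+\beta_n-\beta_{n+3}$ by $\alpha_{n+1}$ gives

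$$1000\,y_{n+1}\leqslant\tfrac14+\tfrac14y_n+64\,y_{n+3}.$$

Fix $m>n_1$. The sequence $3^{-|n-m|}y_n$, for $n\geqslant n_1$, tends to 0. It therefore has a maximum $M$, and $y_m\leqslant M$.

If the maximum is attained at an index $n+1>n_1$, the inequality above gives

$$1000M\leqslant\tfrac14+\tfrac34M+576M,$$

so $M<1$. If it is attained at $n_1$, then $M=3^{n_1-m}y_{n_1}$, which is less than 1 for large $m$. In both cases $y_m<1$.

**Step 3.** By step 2, for large $n$ we have

$$v(1+a_n)=0,\qquad v(a_n+b_n)=\beta_n,\qquad v(1+a_nb_n)=0 .$$

The formula for $a_2$ now gives an exact linear relation:

$$\alpha_{n+2}-6\alpha_{n+1}+\alpha_n-\beta_{n+1}=v(z)+n\,v(q).$$

Since $\alpha=P(S)\beta$, the left side is $(Q(S)\beta)_n$, where

$$Q=(T^2-6T+1)P-T=T^5-6T^4+1001T^3-6001T^2+1005T-1 .$$

Hence the rational sequence $x=(S-1)^2\beta$ is annihilated by $Q(S)$ from some index on.

Modulo 2 the polynomial $Q$ becomes $T^5+T^3+T^2+T+1$. This has no root in $\mathbb F_2$ and is not divisible by $T^2+T+1$, so $Q$ is irreducible over $\mathbb Q$. Let $\mu_1,\dots,\mu_5$ be its roots. The ten products $\mu_i\mu_j$ with $i<j$ have sum 1001, so $\max|\mu_i|>10$.

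For large $n$ we have $x_n=\sum C_i\mu_i^n$, with uniquely determined $C_i$ in the splitting field of $Q$. Since the $x_n$ are rational, the Galois group permutes the $C_i$ as it permutes the $\mu_i$. So either all the $C_i$ vanish or none does. In the second case

$$\limsup|x_n|^{1/n}=\max|\mu_i|>10,$$

which contradicts $x_n=O(9^n)$.

Thus $x_n=0$ for large $n$. Then $\beta_n$, and with it $\alpha_n$, is eventually an affine function of $n$. This contradicts (3.2.1). $\square$

### 3.3. Resetting times

Define rational functions on $\mathbb G_m^9$ by

$$e=\frac1{1+b_0},\qquad e^\pm=\frac1{1+c_0b_1^{\pm1}},\qquad g=\bigl(1-(e-e^+)^2\bigr)\bigl(1-(e-e^-)^2\bigr).$$

Over any field $g\neq0$, because $e$ and $e^\pm$ are algebraically independent. We write $e_n,e_n^\pm,g_n$ for the pull-backs of these functions by $f_q^n$.

**Theorem (3.3.1).** *Assume $0<|q|<1$. For the Gauss norm of any polydisc $B\subset\mathbb C_p^9$, there exist a constant $C\geqslant1$ and an infinite set $\mathcal N\subset\mathbb N$ such that:*

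(i) *$|e_i|\leqslant C$ and $|g_i|\leqslant C$ for all $i\geqslant0$;*

(ii) *$|g_n|^{1/n}\to0$ as $n\to\infty$ in $\mathcal N$;*

(iii) *for each fixed $j\geqslant1$, one has $g_{n+j}\to1$ and $e_{n+j}\to\varepsilon_j$ as $n\to\infty$ in $\mathcal N$.*

*Proof.*

**For (i).** The monomials $b_0$ and $c_0b_1^{\pm1}$ are primitive. By (2.1), $v(e_i)$ and $v(e_i^\pm)$ are at least $-J$. So each of the two factors of $g_i$ has valuation at least $-2J$.

For the other two assertions we use the following remark.

(3.3.1.1) If $v(Y)>0$, then $(1+Y)^{-1}-1$ has valuation $v(Y)$. If $v(Y)<0$, then $(1+Y)^{-1}$ has valuation $-v(Y)$.

**For (ii).** Take $A,\varphi,h$ as in (3.2.3). Choose a sign $\sigma=\pm1$ such that

$$\tau=h(0)+\sigma\operatorname{Im}\zeta$$

satisfies $|\tau|>31$. Let $\eta$ be the sign opposite to that of $\tau$. Let $\mathcal N$ be the infinite set given by (1.2) for $\varphi$ and $\eta$. For $n\in\mathcal N$ put $\tau_n=2\pi\eta\,nx_n$. It has sign $\eta$, and

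$$\pi/2\leqslant|\tau_n|\leqslant9\pi<29 .$$

By (3.2.3), as $n\to\infty$ in $\mathcal N$,

$$\frac{n\beta_n}{AR^n}=\tau_n+o(1),\qquad\frac{\beta_{n+1}}{AR^n}=\operatorname{Im}\zeta+o(1),\qquad\frac{\gamma_n+\sigma\beta_{n+1}}{AR^n}=\tau_n+\tau+o(1).$$

For large $n\in\mathcal N$, the valuations of $b_n$ and of $c_nb_{n+1}^{\sigma}$ therefore have opposite signs. Both have absolute value at least $AR^n/n$. By (3.3.1.1), one of $e_n,e_n^\sigma$ is close to 0 and the other is close to 1, and

$$v\bigl(1-(e_n-e_n^\sigma)^2\bigr)\geqslant AR^n/n .$$

Hence $v(g_n)\geqslant AR^n/n-2J$, which proves (ii).

**For (iii).** Fix $j\geqslant1$. By (3.2.3), the three quantities

$$\frac{\beta_{n+j}}{AR^{n+j}},\qquad\frac{\gamma_{n+j}\pm\beta_{n+j+1}}{nAR^{n+j}}$$

tend along $\mathcal N$ to the same non-zero limit $\sin2\pi j\theta$. By (3.3.1.1), $e_{n+j}$ and $e^\pm_{n+j}$ all tend to $\varepsilon_j$. Hence $g_{n+j}\to1$. $\square$

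## 4. Fatou sets of Cremona transformations

### 4.1. Definition of the transformation

Write $x$ for the nine coordinates of §3, and put

$$\lambda(u)=1+\frac{u}{1+u^2}.$$

On $\mathbb A^{16}$, with coordinates $(x;\,u,s,r;\,u',s',r';\,t)$, define $F_q$ by

$$x\mapsto f_q(x),\qquad t\mapsto t\,\frac{s\,r}{s'r'},$$

$$u\mapsto u,\qquad s\mapsto g(x)\bigl(us+e(x)\bigr),\qquad r\mapsto g(x)\bigl(\lambda(u)\,r+e(x)\bigr),$$

and by the same three formulas for $(u',s',r')$.

One recovers successively $x$, then $u,s,r,u',s',r'$, and finally $t$ from their images. So $F_q$ is a birational transformation of $\mathbb P^{16}$, over any field in which $q\neq0$.

### 4.2. Density of the indeterminacy points

**Theorem (4.2.1).** *Let $q\in\mathbb C_p$ with $0<|q|<1$, and let $W$ be a non-empty open subset of $\mathbb P^{16}(\mathbb C_p)$. There is an $m\geqslant1$ such that:*

(4.2.1.1) *$W$ contains a point of $I(F_q^m)$;*

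(4.2.1.2) *$W$ contains two points whose forward orbits never meet $I(F_q)$ and whose images under $F_q^m$ are at chordal distance 1.*

*In particular the Fatou set of $F_q$ is empty.*

*Proof.*

**Step 1: choice of a partial sum.** The set $W$ contains a product of a polydisc $B\subset\mathbb C_p^9$ and seven discs. Let $D,D'$ be the discs of the coordinates $u,u'$. Fix non-zero values $s_0,r_0,s_0',r_0',t_0$ in the other five discs.

After shrinking $D$, we may assume that $|u|$ is constant on $D$ and that $1+u^2$ has no zero there. If $|u|=1$, put $\mu=u$ and let $w$ denote the coordinate $s$. Otherwise put $\mu=\lambda(u)$ and let $w$ denote the coordinate $r$; in this case $|\mu-1|<1$. In both cases $\mu$ is a non-constant analytic function from $D$ to $\mathcal O^\times$, and $F_q$ acts on $w$ by

$$w\mapsto g\cdot(\mu w+e).$$

Define $\mu'$ and $w'$ on $D'$ in the same way.

The images of $1/\mu$ and $1/\mu'$ are open in $\mathcal O^\times$. By (1.1.2) there is a $k$ such that

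$$L=\mu^kE_k(1/\mu)=\sum_{j=1}^k\varepsilon_j\mu^{k-j}$$

is not identically zero and has a zero in $D$, and such that the same holds for $L'=\mu'^kE_k(1/\mu')$ on $D'$. We fix this $k$.

**Step 2: approximation by an iterate.** Take $C$ and $\mathcal N$ as in (3.3.1) for the polydisc $B$. For $n\in\mathcal N$ put $m=n+k+2$. Apply (2.0.3) to the following finite list of functions:

- the coordinates of $f_q^i$ and the functions $e_i,g_i$, for $0\leqslant i\leqslant m$;
- the functions $e_{n+j}-\varepsilon_j$ and $g_{n+j}-1$, for $1\leqslant j\leqslant k$.

This gives a point $x^{(n)}\in B$ at which they are regular and attain their Gauss norms. In particular $g_i(x^{(n)})\neq0$.

Let $\Delta_n\simeq D\times D'$ be the subset of $W$ on which $x=x^{(n)}$ and $s,r,s',r',t$ have their fixed values. On $\Delta_n$, the coordinate $w$ of $F_q^i$ is an analytic function $w_i$ of $u\in D$, and

$$w_{i+1}=g_i(x^{(n)})\bigl(\mu w_i+e_i(x^{(n)})\bigr).$$

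Let $\|\cdot\|$ be the sup norm on $D$. By (3.3.1)(i), $\|w_i\|\leqslant C^i\max(C,|w_0|)$. By (3.3.1)(ii) it follows that

$$\|w_{n+1}\|\leqslant|g_n|\,C^n\max(C,|w_0|)\longrightarrow0$$

as $n\to\infty$ in $\mathcal N$. Apply the recurrence $k$ more times and use (3.3.1)(iii). We obtain

$$\|w_{n+k+1}-L\|\longrightarrow0,\qquad\text{and likewise}\qquad\|w'_{n+k+1}-L'\|\longrightarrow0 .$$

By Weierstrass preparation, an analytic function on $D$ at distance less than $\|L\|$ from $L$ has as many zeros as $L$. Fix $n\in\mathcal N$ large. Then $w_{m-1}$ has a zero $u_0\in D$, and $w'_{m-1}$ has a zero $u_0'\in D'$.

**Step 3: the indeterminacy point.** The first fifteen affine coordinates of $F_q^m$ are regular at every point of $\Delta_n$. The last one is $t\,H/H'$, where

$$H=\prod_{i=0}^{m-1}s_ir_i,\qquad H'=\prod_{i=0}^{m-1}s_i'r_i' ,$$

and $s_i,r_i,s_i',r_i'$ denote the coordinates of $F_q^i$. Both products are regular at every point of $\Delta_n$.

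On $\Delta_n$, the function $s_i$ is a polynomial in $u$ with leading coefficient $s_0\prod_{j<i}g_j(x^{(n)})\neq0$. In the same way $r_i$ is a non-zero polynomial in $\lambda(u)$. So $H$ restricts to a non-zero analytic function of $u$ alone, which vanishes at $u_0$. Likewise $H'$ restricts to a non-zero analytic function of $u'$ alone, which vanishes at $u_0'$. These zeros are isolated.

Take $u\neq u_0$ close to $u_0$, and $u'\neq u_0'$ close to $u_0'$.

- At $(u_0,u')$ we have $H=0$ and $H'\neq0$. The map $F_q^m$ is regular there, and its last homogeneous coordinate vanishes.
- At $(u,u_0')$ we have $H\neq0$ and $H'=0$. The map $F_q^m$ is regular there, with value $[0:\dots:0:1]$.

These two values are at chordal distance 1, while the two points can be taken arbitrarily close to $(u_0,u_0')$. Hence $F_q^m$ is not regular at $(u_0,u_0')\in\Delta_n\subset W$. This proves (4.2.1.1).

The map $F_q^m$ is continuous near the two points just considered. Since the metric is ultrametric, the distance between the images remains 1 when the points are moved slightly in $W$. The points whose orbit meets $I(F_q)$ lie in a countable union of hypersurfaces, whose complement is dense by Baire's theorem. This proves (4.2.1.2). $\square$

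*Remark (4.2.2).* By (4.2.1.2), the Fatou set remains empty if equicontinuity is required only on the set of points with well-defined orbit. The theorem and its proof are unchanged in $\mathbb P^N$ for $N>16$, when $F_q$ acts as the identity on the additional affine coordinates.

### 4.3. The set of exceptional primes

The next proposition is Amerik's argument [Am]; we recall it for completeness. It uses Hrushovski's theorem in the following form [Va, thm 0.1]. Let $X$ and $Y$ be irreducible varieties over $\overline{\mathbb F}_p$, where $X$ is defined over a finite field, with Frobenius endomorphism $\phi$. Let $\pi_1,\pi_2:Y\to X$ be dominant. Then for all large $l$ there is a $y\in Y(\overline{\mathbb F}_p)$ with $\pi_2(y)=\phi^l(\pi_1(y))$.

**Proposition (4.3.1).** *Let $U=\operatorname{Spec}\mathcal O[x_1,\dots,x_N][1/h]$, where the polynomial $h$ has non-zero reduction. Let $F:U\to\mathbb A^N_{\mathcal O}$ be a morphism whose reduction $\bar F$ is dominant. Then the Fatou set of $F$ in $\mathbb P^N(\mathbb C_p)$ is not empty.*

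*Proof.* Choose a finite field over which $\bar U$ and $\bar F$ are defined. Apply the theorem to $X=\bar U$ and $Y=\bar F^{-1}(\bar U)$, with $\pi_1$ the inclusion and $\pi_2=\bar F$. We obtain $y\in\bar U$ with $\bar F(y)=\phi^l(y)$. Since $\bar F$ commutes with $\phi$, we have $\bar F^i(y)=\phi^{li}(y)\in\bar U$ for every $i$.

On the residue class of a point of $\bar U$, the map $F$ is given by power series with coefficients in $\mathcal O$, so it is 1-Lipschitz. All the iterates are therefore regular and 1-Lipschitz on the residue class of $y$. $\square$

**Corollary (4.3.2).** *Let $N\geqslant16$ and let $\Sigma$ be a set of primes. The following are equivalent:*

(i) *$\Sigma$ is finite;*

(ii) *there is a birational transformation of $\mathbb P^N$ over $\mathbb Q$ whose Fatou set over $\mathbb C_p$ is empty exactly for $p\in\Sigma$;*

(iii) *there is a dominant rational self-map of $\mathbb P^N$ over $\mathbb Q$ with the same property.*

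*In (ii) one may moreover require the indeterminacy points of the iterates to be dense in $\mathbb P^N(\mathbb C_p)$ for all $p\in\Sigma$.*

*Proof.* Assume (i), and put $q=\prod_{p\in\Sigma}p$. For $p\in\Sigma$, apply (4.2.1) and (4.2.2) to $F_q$. For $p\notin\Sigma$, the denominators in the formulas for $F_q$ are non-zero modulo $p$, and the reduced map is birational by 4.1. So (4.3.1) applies. This proves (ii) and the last assertion.

Clearly (ii) implies (iii). Finally, a dominant rational map over $\mathbb Q$ satisfies the hypotheses of (4.3.1) at all but finitely many primes, since its denominators and its Jacobian have non-zero reduction at almost all primes. So (iii) implies (i). $\square$

We end by observing that no such example exists over a field with uncountable residue field.

**Proposition (4.3.3).** *Let $K$ be a complete algebraically closed extension of $\mathbb C_p$ with uncountable residue field. The Fatou set of every dominant rational self-map $F$ of $\mathbb P^N_K$ is dense in $\mathbb P^N(K)$.*

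*Proof.* Take a polydisc in $K^N$, with normalized coordinates $\xi$. Write every affine coordinate of every iterate of $F$ as a constant times a quotient of two polynomials in $\xi$ of Gauss norm 1. The reductions of these polynomials define countably many hypersurfaces. Since the residue field is uncountable, some residue class avoids all of them.

On that class, each coordinate $h$ of each iterate is regular and satisfies

$$|h(\xi)-h(\xi')|\leqslant|h(\xi)|\max_i|\xi_i-\xi_i'| .$$

So the chordal distance between $F^n(\xi)$ and $F^n(\xi')$ is at most $\max_i|\xi_i-\xi'_i|$, for every $n$. The class therefore lies in the Fatou set. $\square$

Thus, for $q\in\mathbb C_p$ with $0<|q|<1$, the Fatou set of $F_q$ over such a field $K$ is open and dense, yet contains no point defined over $\mathbb C_p$.
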